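\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[The Ishimori system in the Coulomb gauge]{A short proof of global well-posedness for the hyperbolic-elliptic Ishimori system in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhou that the hyperbolic-elliptic Ishimori system, with any real coupling constant, is globally well-posed for data small in $\dot H^1$. We lift the spin field to a unit spinor in the Coulomb gauge and show that the connection is dominated, up to an $L^2$ error, by a slowly moving weight in one space variable. One momentum identity then gives the $L^4$ Strichartz estimate for the magnetic equation, and the theorem follows from that estimate. No heat flow, caloric gauge, $U^p$-$V^p$ space or linearized flow is used. The smallness threshold does not depend on the regularity, and the proof also covers Schr\"odinger maps from $\R^2$ to $\Sp^2$.
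\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the spin model of Ishimori \cite{Ish}, in the form studied in \cite{ZZ}:
\begin{equation}\label{ishimori}
\begin{cases}
\pa_tS=S\times(\pa_1^2S-\pa_2^2S)+\kappa\,\nabla\phi\cdot\nabla S,\\
\Delta\phi=2S\cdot(\pa_1S\times\pa_2S),\\
S(0)=S_0.
\end{cases}
\end{equation}
The unknown is a map $S:\R\times\R^2\to\Sp^2$, and $\kappa$ is a real constant. The field $\nabla\phi$ is obtained from the second equation by applying $\nabla\Delta^{-1}$, the convolution with $x/(2\pi|x|^2)$. The rescaling $S(\lambda^2t,\lambda x)$ preserves both the system and the $\dot H^1$ norm of the data, so this norm is critical.

Well-posedness above the critical regularity was studied by Soyeur \cite{Soy}, Kenig and Nahmod \cite{KN}, and Wang \cite{Wang}. At the critical regularity, Bejenaru, Ionescu and Kenig \cite{BIK} treated the integrable model, whose first order terms cancel in the Coulomb gauge. Without this cancellation one meets the same difficulty as for two-dimensional Schr\"odinger maps: two high frequencies can produce a large low frequency in the Coulomb connection. For Schr\"odinger maps, Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} overcame it by using Tao's caloric gauge, which is built from the harmonic map heat flow. Zhang and Zhou \cite{ZZ} obtained the critical result for \eqref{ishimori} with arbitrary $\kappa$. They use the caloric gauge, $U^p$-$V^p$ spaces, and bilinear estimates that come from the div-curl lemma of \cite{Zhou} and are then propagated along the heat flow.

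We know of no other proof of their theorem. Among recent papers on Schr\"odinger maps, those of Dodson and Marzuola \cite{DM} and of Chung and Han \cite{CH} also use the heat flow. Bejenaru \cite{Bej} constructs a new resolution space and treats small data in the critical Besov space.

Here we show that the Coulomb gauge is sufficient. A general curvature of unit scale generates a connection of size $|x|^{-1}$, which is not integrable along lines. Our curvature is a sum of Jacobians of a unit spinor $\zeta$, and this improves the decay to $|x|^{-2}$. That is still not integrable over the plane, but it is integrable along lines, which is all that a directional Morawetz estimate requires. Moreover, $\zeta$ solves a Schr\"odinger equation of its own, which limits the speed at which its low frequencies travel. The only norm in the resulting bootstrap is $\|\nabla S\|_{L^\infty_tL^2_x\cap L^4_{t,x}}$. The spinor also gives an exact equation for the difference of two solutions.

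Several ingredients are borrowed. The Coulomb gauge for Schr\"odinger maps goes back to \cite{CSU,NSU}. The spinor description of a spin field is classical, and unit spinors with a divergence-free connection appear in the fluid model of \cite{CKPSW}. Writing the curvature as a Jacobian of a Coulomb frame is H\'elein's idea \cite{Hel}, and the averaging in Lemma \ref{lift} follows M\"uller and \v Sver\'ak \cite{MS}. Lemma \ref{morawetz} is a one-particle form of the bilinear virial identity of Planchon and Vega \cite{PV} and of the div-curl argument in \cite{Zhou,ZZ}; see also \cite{IPT}. Smith \cite{Smith} applied such identities to Schr\"odinger maps, and Dodson and Smith \cite{DS} showed that $L^4_{t,x}$ is a controlling norm. To our knowledge, the new steps are Proposition \ref{connection} and the use of the difference equation \eqref{ueq}.

For $Q\in\Sp^2$ and $\sigma\ge0$, let $H^\sigma_Q$ be the set of maps $f:\R^2\to\Sp^2$ with $f-Q\in H^\sigma$, with distance $\|f-g\|_{H^\sigma}$. Put
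\[
H^\infty_Q=\bigcap_{k\ge1}H^k_Q,\qquad
\mathcal B^\sigma_\varepsilon=\{f\in H_Q^{\sigma+1}:\|f-Q\|_{\dot H^1}\le\varepsilon\}.
\]

\begin{theorem}\label{main}
Let $\kappa\in\R$ and $Q\in\Sp^2$. There is $\varepsilon=\varepsilon(\kappa)>0$ with the following properties. If $S_0\in H^\infty_Q$ and $\|S_0-Q\|_{\dot H^1}\le\varepsilon$, then \eqref{ishimori} has exactly one solution $S\in C(\R;H^\infty_Q)$, and
\begin{align}
\sup_t\|S(t)-Q\|_{\dot H^1}&\lesssim\|S_0-Q\|_{\dot H^1},\label{main1}\\
\sup_t\|S(t)-Q\|_{H^k}&\lesssim_k\|S_0-Q\|_{H^k},\qquad k=0,1,2,\dots\label{main2}
\end{align}
For every real $\sigma\ge0$, the solution map $T_Q:S_0\mapsto S$ extends to a continuous map
\[
T_Q:\mathcal B^\sigma_\varepsilon\to C(\R;H_Q^{\sigma+1}),
\]
where the target carries the topology of uniform convergence on $\R$.
\end{theorem}

This contains \cite[Theorem 1.1]{ZZ}. In that statement the $H^k$ bound is not asserted to be linear, and the radius for the extension depends on an upper bound for $\sigma$.

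Implicit constants may depend on $\kappa$. We work on an interval $I=[0,T]$. We write $\|\cdot\|_p$ for the norm of $L^p(I\times\R^2)$ and $\|\cdot\|_{L^p_x}$ for a norm at a fixed time, and we set
\[
\|u\|_G=\|u\|_{L^\infty_tL^2_x}+\|u\|_4.
\]
We call $u$ \emph{regular} if $u,\pa_tu\in L^\infty(I;H^n)$ for all $n$. The indices $\alpha,\beta$ range over $t,1,2$, the indices $l,m$ range over $1,2$, and repeated indices are summed. A raised index means $X^1=X_1$ and $X^2=-X_2$, while the dot product is Euclidean. Finally,
\[
\Box=\pa^l\pa_l,\qquad L_B=i\pa_t+\Box+iB\cdot\nabla,\qquad b=\kappa\nabla\phi,\qquad \nabla^\perp=(-\pa_2,\pa_1),
\]
and $\PP=\nabla^\perp\Delta^{-1}\curl$ is the projection onto divergence-free fields.

\subsection{The spinor model in Coulomb gauge}

Let $S\in C(I;H^\infty_Q)$ solve \eqref{ishimori}. Since $\nabla\Delta^{-1}$ maps $L^1\cap L^\infty$ to $L^4\cap L^\infty$, the equation gives $S-Q\in C^\infty(I;H^\infty)$.

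Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices. The Hopf map $\zeta\mapsto\zeta^*\tau\zeta$ makes $\Sp^3\subset\mathbb C^2$ a circle bundle over $\Sp^2$. As $I\times\R^2$ is contractible, $S=\zeta^*\tau\zeta$ for a smooth $\zeta:I\times\R^2\to\Sp^3$, which we call a lift. For $z=(z_1,z_2)$ put $z^\perp=(-\bar z_2,\bar z_1)$. Then $(\zeta,\zeta^\perp)$ is an orthonormal basis of $\mathbb C^2$ with determinant one. Define $A_\alpha\in\R$ and $\psi_\alpha\in\mathbb C$ by the equivalent relations
\begin{equation}\label{frame}
\pa_\alpha\zeta=-iA_\alpha\zeta+\psi_\alpha\zeta^\perp,\qquad
\pa_\alpha\zeta^\perp=iA_\alpha\zeta^\perp-\bar\psi_\alpha\zeta.
\end{equation}
We write $A=(A_1,A_2)$, $\psi=(\psi_1,\psi_2)$, $q=\psi^l\bar\psi_l$ and $D_\alpha=\pa_\alpha+2iA_\alpha$. By \eqref{frame},
\begin{equation}\label{second}
(\pa_\alpha+iA_\alpha)(\pa_\beta+iA_\beta)\zeta=(D_\alpha\psi_\beta)\zeta^\perp-\bar\psi_\alpha\psi_\beta\zeta.
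\end{equation}
The antisymmetric part of this identity is
\begin{equation}\label{curl}
D_\alpha\psi_\beta=D_\beta\psi_\alpha,\qquad
F_{\alpha\beta}:=\pa_\alpha A_\beta-\pa_\beta A_\alpha=2\Im(\psi_\alpha\bar\psi_\beta).
\end{equation}

The vector $E=\zeta^*\tau\zeta^\perp\in\mathbb C^3$ satisfies $E\cdot E=0$, $E\cdot\bar E=2$ and $S\times E=iE$. By $SU(2)$ equivariance it is enough to check this at $\zeta=(1,0)$, where $S=(0,0,1)$ and $E=(1,-i,0)$. From \eqref{frame} we get
\begin{equation}\label{SE}
\pa_\alpha S=2\Re(\psi_\alpha E),\qquad \psi_\alpha=\tfrac12\bar E\cdot\pa_\alpha S,\qquad \pa_\alpha E=2iA_\alpha E-2\bar\psi_\alpha S.
\end{equation}
Hence
\begin{equation}\label{FS}
|\nabla S|=2|\psi|,\qquad F_{\alpha\beta}=-\tfrac12S\cdot(\pa_\alpha S\times\pa_\beta S),
\end{equation}
and \eqref{ishimori} becomes
\begin{equation}\label{psit}
\psi_t=iD^l\psi_l+b\cdot\psi,\qquad\Delta\phi=-4F_{12}.
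\end{equation}

\begin{lemma}[Coulomb lift]\label{lift}
Suppose that $\|\nabla S\|_{L^\infty_tL^2_x}\le1$. Then $S$ has a smooth lift $\zeta$, with all derivatives bounded, for which
\begin{equation}\label{coulomb}
A_\beta=\pa_m\Delta^{-1}F_{m\beta}.
\end{equation}
In particular $\dv A=0$ and $\nabla\phi=4(-A_2,A_1)$. At each time,
\begin{equation}\label{Abound}
\|A\|_{L^p_x}+\|\nabla\zeta\|_{L^p_x}\lesssim\|\nabla S\|_{L^p_x},\qquad p=2,4.
\end{equation}
\end{lemma}

\begin{proof}
The two-form $F$ is closed, and by \eqref{FS} it does not depend on the lift. Closedness shows that the one-form on the right of \eqref{coulomb} has differential $F$. It therefore differs from the connection of a given lift by an exact form $d\theta$, and we multiply that lift by $e^{-i\theta}$. All derivatives of $A_\beta$ are bounded in $L^4_x\cap L^\infty_x$, so those of $\zeta$ are bounded by \eqref{frame} and \eqref{SE}.

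Fix a time. For $z\in\Sp^3$, we have $z^*\zeta(x)=0$ exactly when $z^*\tau z=-S(x)$. The image of $S$ has area at most $\frac12\|\nabla S\|_{L^2_x}^2<2\pi$, and the Hopf map preserves the normalized measures. So the set $Z$ of those $z$ for which $z^*\zeta$ never vanishes has at least half the measure of $\Sp^3$. For $z\in Z$ the field
\[
\frac{\nabla(z^*\zeta)}{z^*\zeta}=-iA+\psi\,\frac{z^*\zeta^\perp}{z^*\zeta}
\]
is curl-free. Take its imaginary part and average over $Z$. The integral $\int_{\Sp^3}|z^*\zeta|^{-1}dz$ is a finite absolute constant, so we obtain $\curl A=\curl\widetilde A$ with $|\widetilde A|\lesssim|\psi|$. Since $A\in L^4_x$ and $\dv A=0$, it follows that $A=\PP\widetilde A$. This proves \eqref{Abound}, because $|\nabla\zeta|^2=|A|^2+|\psi|^2$.
\end{proof}

From now on $\zeta$ is this lift, and $U=(A,\psi,\bar\psi)$. A \emph{quadratic term} is a constant coefficient linear combination of products of two components of $U$ and of double Riesz transforms of such products. Every quadratic term $V$ obeys
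\begin{equation}\label{quadratic}
\|V\|_{L^2_x}\lesssim\|\nabla S\|_{L^4_x}^2.
\end{equation}
By \eqref{curl} and \eqref{coulomb}, the entries of $\nabla A$ and $\nabla b$ are quadratic terms. So is $A_t=-\pa_m\Delta^{-1}F_{tm}$. Indeed, \eqref{curl} and \eqref{psit} give
\[
F_{tm}=2\pa^l\Re(\bar\psi_m\psi_l)-\pa_mq+b_lF_{lm},
\]
and $b_lF_{lm}$ is a combination of the divergences $\pa_j\phi\,\Delta\phi=\pa_l(\pa_j\phi\,\pa_l\phi)-\frac12\pa_j|\nabla\phi|^2$, $j=1,2$. In particular $\pa_t\zeta\in L^\infty_tL^2_x$.

For a real one-form $a$, set
\begin{equation}\label{cov}
\begin{aligned}
\mathcal S_a&=i(\pa_t+ia_t)+(\pa^l+ia^l)(\pa_l+ia_l)-ib_l(\pa_l+ia_l)\\
&=L_B-(a_t-i\pa^la_l+a^la_l-b_la_l),\qquad B_l=2a^l-b_l.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{coveq}
\mathcal S_A\zeta=-q\zeta,\qquad
\mathcal S_{2A}\psi_m=-2iF_{ml}\psi^l+i\pa_mb\cdot\psi.
\end{equation}
The first equation follows from \eqref{frame}, \eqref{second} and \eqref{psit}. For the second, apply $D_m$ to \eqref{psit} and use \eqref{curl} and $[D_m,D_l]=2iF_{ml}$. Thus
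\begin{equation}\label{model}
L_{B^\zeta}\zeta=V^\zeta\zeta,\qquad L_{B^\psi}\psi=V^\psi\psi,
\end{equation}
where $B^\zeta$ and $B^\psi$ are constant real matrices applied to $A$, and where the scalar $V^\zeta$ and the entries of the matrix $V^\psi$ are quadratic terms.

Now let $S'$ be a second solution as in Lemma \ref{lift}, and mark its fields with a prime. Write
\[
\zeta'=c\,\zeta+u\,\zeta^\perp,\qquad c=\zeta^*\zeta',\qquad u=\det(\zeta,\zeta').
\]
Then $|c|^2+|u|^2=1$ and $S\cdot S'=|c|^2-|u|^2$, so
\begin{equation}\label{distance}
|S-S'|=2|u|.
\end{equation}
From $\zeta'^\perp=\bar c\,\zeta^\perp-\bar u\,\zeta$ we find $\det(\zeta,\zeta'^\perp)=\bar c$ and $\det(\zeta^\perp,\zeta'^\perp)=\bar u$. By \eqref{frame},
\begin{equation}\label{dc}
\pa_\alpha u=-i(A_\alpha+A'_\alpha)u-c\psi_\alpha+\bar c\psi'_\alpha,\qquad
\nabla c=i(A-A')c+\bar\psi u-\psi'\bar u.
\end{equation}
The first formula and \eqref{distance} show by induction that $u$ is regular. Keep the drift $b$ of the first solution in \eqref{cov}. Then $\mathcal S_{A'}\zeta'=-q'\zeta'+i(b'-b)\cdot\psi'\,\zeta'^\perp$, and the product rule for the determinant gives
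\begin{equation}\label{ueq}
\mathcal S_{A+A'}u=-(q+q')u+2\psi^l\psi'_l\,\bar u+i\bar c\,(b'-b)\cdot\psi'.
\end{equation}

\subsection{Outline of the proof}

A potential in $L^2_{t,x}$ maps $L^4_{t,x}$ to the dual Strichartz space $L^{4/3}_{t,x}$. The main issue in \eqref{model} and \eqref{ueq} is therefore the term $B\cdot\nabla$. We control it through the following notions.

\begin{definition}\label{slow}
A function $\rho:I\times\R\to[0,\infty)$ is a \emph{$\lambda$-slow weight of mass $M$} if $\Theta(t,s)=\int_{-\infty}^s\rho(t,y)\,dy$ is Lipschitz and bounded by $M$, and if
\begin{align}
\rho(t,s+y)&\le(1+\lambda|y|)^2\rho(t,s)&&\text{for all }t,s,y,\label{slow1}\\
|\pa_t\Theta(t,s)|&\le\lambda\rho(t,s)+g(t)&&\text{a.e., for some $g\ge0$ with }\textstyle\int_Ig\le M.\label{slow2}
\end{align}
\end{definition}

Thus $\rho$ varies on lengths at least $1/\lambda$ and, up to an integrable source, moves with speed at most $\lambda$. Condition \eqref{slow1} implies
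\begin{equation}\label{slow3}
\rho\le2\lambda M,\qquad|\pa_s\rho|\le2\lambda\rho.
\end{equation}

\begin{definition}\label{admissible}
A bounded field $B:I\times\R^2\to\R^2$ is \emph{$\delta$-admissible} if $\|\nabla B\|_2\le\delta$ and if, for each $\lambda>0$ and each $m\in\{1,2\}$, there are a $\lambda$-slow weight $\rho$ of mass $\delta$ and a function $r\ge0$ such that
\[
|B(t,x)|\le\rho(t,x_m)+r(t,x)\quad\text{a.e.},\qquad\|r\|_2\le\delta/\lambda.
\]
\end{definition}

Admissibility is preserved by sums and by constant real matrices, with the obvious change in $\delta$. The theorem rests on two propositions, proved in Sections \ref{sec3} and \ref{sec4}.

\begin{proposition}[The Coulomb connection is admissible]\label{connection}
Let $S\in C(I;H^\infty_Q)$ solve \eqref{ishimori} with $\|\nabla S\|_G\le\varepsilon_1\le1$. Then $A$ is $C\varepsilon_1^2$-admissible, where $C$ depends only on $\kappa$.
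\end{proposition}

\begin{proposition}[Magnetic Strichartz estimate]\label{magnetic}
There is an absolute constant $\delta>0$ such that, if $B$ is $\delta$-admissible and $u$ is regular, then
\[
\|u\|_G\lesssim\|u(0)\|_{L^2_x}+\|L_Bu\|_{4/3}.
\]
The implicit constant is absolute.
\end{proposition}

We deduce the theorem from these propositions and the standard facts collected in Section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{main}]
The map $-S(-t)$ solves \eqref{ishimori} with base point $-Q$, so we consider only $t\ge0$. In (a)--(c), $S$ and $S'$ are arbitrary solutions in $C(I;H^\infty_Q)$ whose data have $\dot H^1$ norm at most $2\varepsilon$. No constant depends on $T$.

\smallskip
\textbf{(a) The critical bound.} Fix a small $\varepsilon_1$, and suppose that $\|\nabla S\|_G\le\varepsilon_1$ on $[0,T']\subset I$. On that interval the two propositions, \eqref{model} and \eqref{quadratic} give
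\[
\|\psi\|_G\lesssim\|\psi(0)\|_{L^2_x}+\varepsilon_1^2\|\psi\|_4.
\]
Absorbing the last term, we get
\begin{equation}\label{critical}
\|\nabla S\|_G\lesssim\|\nabla S_0\|_{L^2_x}.
\end{equation}
The left side is continuous in $T'$ and equals $\|\nabla S_0\|_{L^2_x}$ at $T'=0$. So if $\varepsilon\ll\varepsilon_1$, then \eqref{critical} holds on all of $I$.

\smallskip
\textbf{(b) Higher derivatives.} Let $|\gamma|=n\ge1$. Since the entries of $\nabla B^\psi$ are quadratic terms, $L_{B^\psi}\pa_x^\gamma\psi$ is a sum of expressions $\nabla^jV\,\nabla^{n-j}\psi$, where $V$ is a quadratic term and $0\le j\le n$. By \eqref{HLS} and \eqref{GN1},
\[
\|\nabla^nA\|_{L^4_x}\lesssim\|\nabla^nF_{12}\|_{L^{4/3}_x}\lesssim_n\|\psi\|_{L^2_x}\|\nabla^n\psi\|_{L^4_x}.
\]
On any subinterval $[t_0,t_1]$ we therefore have, by \eqref{GN0} and \eqref{Abound},
\[
\|L_{B^\psi}\pa_x^\gamma\psi\|_{4/3}
\lesssim_n\sum_{j_1+j_2+j_3=n}\ \prod_{i=1}^3\|\nabla^{j_i}U\|_4
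\lesssim_n\|U\|_4^2\|\nabla^nU\|_4
\lesssim_n\|\psi\|_4^2\|\nabla^n\psi\|_4.
\]
The two propositions, applied on this subinterval, give
\[
\|\nabla^n\psi\|_G\le C_n\|\nabla^n\psi(t_0)\|_{L^2_x}+C_n\|\psi\|_4^2\|\nabla^n\psi\|_4.
\]
By \eqref{critical}, $I$ splits into $O_n(1)$ subintervals on which $C_n\|\psi\|_4^2\le\frac12$. Hence $\|\nabla^n\psi\|_G\lesssim_n\|\nabla^n\psi(0)\|_{L^2_x}$ on $I$, with no further condition on $\varepsilon$.

To return to $S$, differentiate \eqref{SE} repeatedly. This expresses $\nabla^{n+1}S$ as a sum, with bounded coefficients, of products as in \eqref{GN2} with $W=U$. It expresses $\nabla^n\psi$ in the same way with $W=(A,\nabla S)$. Also $\|\nabla^nA\|_{L^2_x}\lesssim\|\nabla^{n-1}F_{12}\|_{L^2_x}$. By \eqref{GN2} and the formulas \eqref{curl} and \eqref{FS} for $F_{12}$, this last norm is controlled by each of $\|\nabla^n\psi\|_{L^2_x}$ and $\|\nabla^{n+1}S\|_{L^2_x}$. These two norms are therefore comparable. Together with (a), this proves
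\begin{equation}\label{higher}
\|\nabla^kS\|_{L^\infty_tL^2_x}\lesssim_k\|\nabla^kS_0\|_{L^2_x},\qquad k\ge1.
\end{equation}

\smallskip
\textbf{(c) Differences and global existence.} Put $e=|u|(|\nabla\zeta|+|\nabla\zeta'|)$. By \eqref{dc} and $1-|c|^2=|u|^2$,
\[
|\nabla c|\le|A-A'|+e,\qquad A-A'=\Im(\bar c\nabla c)+O(e).
\]
Apply $\PP$, which fixes $A-A'$. Wente's inequality \eqref{wente} and $\|\nabla c\|_{L^2_x}\lesssim\varepsilon$ give
\[
\|A-A'\|_{L^2_x}\lesssim\|\nabla c\|_{L^2_x}^2+\|e\|_{L^2_x}
\lesssim\varepsilon\|A-A'\|_{L^2_x}+\|e\|_{L^2_x}.
\]
Consequently $\|b-b'\|_2\lesssim\|A-A'\|_2\lesssim\|e\|_2\lesssim\varepsilon\|u\|_4$. Now \eqref{ueq}, \eqref{cov} and \eqref{quadratic} yield
\[
\|L_Bu\|_{4/3}\lesssim\varepsilon^2\|u\|_4,\qquad B_l=2(A+A')^l-b_l.
\]
This $B$ is $O(\varepsilon^2)$-admissible. Proposition \ref{magnetic} and \eqref{distance} give
\begin{equation}\label{lipschitz}
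\|S-S'\|_{L^\infty_tL^2_x}\lesssim\|S_0-S_0'\|_{L^2_x}.
\end{equation}
This proves uniqueness. With $S'\equiv Q$ it bounds $\|S-Q\|_{L^\infty_tL^2_x}$, so \eqref{main1} and \eqref{main2} hold on every interval of existence. In particular the $H^3$ norm stays bounded, and repeated use of Lemma \ref{local} produces a global solution.

\smallskip
\textbf{(d) The continuous extension.} We regularize the data as in \cite{SU} and use a frequency envelope form of the Bona--Smith argument \cite{BS,Tao}. The Littlewood--Paley notation is that of Section \ref{sec2}. Let $f\in\mathcal B^\sigma_\varepsilon$. Averaging $|f(y)-f_{\le\lambda}(x)|$ over $|y-x|\le1/\lambda$ gives
\[
\operatorname{dist}(f_{\le\lambda}(x),\Sp^2)\lesssim\lambda\|f_{>\lambda}\|_{L^2_x}+\lambda^{-1}\|\nabla f_{\le\lambda}\|_{L^\infty_x}\lesssim\varepsilon.
\]
So $|f_{\le\lambda}|\ge\frac12$, and we may set $f^{(\lambda)}=f_{\le\lambda}/|f_{\le\lambda}|$. Then
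\[
|f^{(\lambda)}-f|\le2|f_{>\lambda}|,\qquad
\|\nabla f^{(\lambda)}\|_{L^2_x}\le2\varepsilon,\qquad
\|\nabla^nf^{(\lambda)}\|_{L^2_x}\lesssim_n\|\nabla^nf_{\le\lambda}\|_{L^2_x}
\]
for $n\ge1$; the last bound follows from the chain rule and \eqref{GN2}. In particular $f^{(\lambda)}\in H^\infty_Q$. By \eqref{lipschitz}, $T_Qf^{(\lambda)}-Q$ converges in $L^2_x$, uniformly in time, as $\lambda\to\infty$. This defines a sphere-valued extension $T_Qf$, which still satisfies \eqref{lipschitz}.

Fix an integer $n>\sigma+1$. Compare $T_Qf$ with $T_Qf^{(\lambda)}$ and apply \eqref{higher} to the latter:
\[
\|P_\lambda T_Qf\|_{L^\infty_tL^2_x}\lesssim_n\|f_{>\lambda}\|_{L^2_x}+\lambda^{-n}\|\nabla^nf_{\le\lambda}\|_{L^2_x}\lesssim_n\lambda^{-\sigma-1}d_\lambda(f),
\]
where
\[
d_\lambda(f)=\sum_\mu\min\big\{(\lambda/\mu)^{\sigma+1},(\mu/\lambda)^{n-\sigma-1}\big\}\,\mu^{\sigma+1}\|f_\mu\|_{L^2_x}.
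\]
By Young's inequality, $f\mapsto(d_\lambda(f))_\lambda$ is continuous from $H_Q^{\sigma+1}$ to $\ell^2$. Hence $P_{>\Lambda}T_Qf\to0$ in $L^\infty_tH^{\sigma+1}_x$ as $\Lambda\to\infty$, uniformly for $f$ in a compact subset of $\mathcal B^\sigma_\varepsilon$. For fixed $\Lambda$, the map $f\mapsto P_{\le\Lambda}(T_Qf-Q)$ is Lipschitz into the space of bounded continuous $H^{\sigma+1}$-valued functions, by \eqref{lipschitz}. It follows that $T_Qf\in C(\R;H_Q^{\sigma+1})$ and that $T_Q$ is continuous.
\end{proof}

\begin{remark}
We use only that $b$ is a constant real matrix applied to $\nabla\phi$, and the sign in $X^2=-X_2$ plays no role. So the theorem also holds with the drift $\kappa(\pa_1\phi\,\pa_2S+\pa_2\phi\,\pa_1S)$, with which the Ishimori system is often written. In that case $B^\psi_l=4(1-\kappa)A^l$, which exhibits the cancellation used in \cite{BIK}. Taking $\Box=\Delta$ and $b=0$ gives the small energy theorem of \cite{BIKT} in dimension two.
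\end{remark}

\section{Preliminaries}\label{sec2}

\subsection{Product and commutator estimates}

Besides the $L^p$ boundedness of the Riesz transforms for $1<p<\infty$, we use the Hardy--Littlewood--Sobolev inequality and Wente's inequality \cite{Wente,CLMS}:
\begin{align}
\|\nabla\Delta^{-1}f\|_{L^4_x}&\lesssim\|f\|_{L^{4/3}_x},\label{HLS}\\
\|\PP(f\nabla g)\|_{L^2_x}=\|\pa_1f\,\pa_2g-\pa_2f\,\pa_1g\|_{\dot H^{-1}}&\lesssim\|\nabla f\|_{L^2_x}\|\nabla g\|_{L^2_x}.\label{wente}
\end{align}
In \eqref{wente}, $f$ and $g$ are bounded and have square integrable gradients.

The Gagliardo--Nirenberg inequality states that
\begin{equation}\label{GN0}
\|\nabla^jW\|_{L^p_x}\lesssim_n\|W\|_{L^{p_0}_x}^{1-\theta}\|\nabla^nW\|_{L^{p_1}_x}^\theta,
\qquad\theta=\frac jn\in[0,1],\quad\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\end{equation}
On $\R^2$ the same bound holds with $p_0=p_1=2$, $\theta=\frac{j+1}{n+1}$ and $p=2/\theta$. By H\"older's inequality these two cases give, respectively,
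\begin{align}
\Big\|\prod_{i=1}^N\nabla^{j_i}W\Big\|_{L^p_x}&\lesssim_{n,N}\|W\|_{L^{p_0}_x}^{N-1}\|\nabla^nW\|_{L^{p_1}_x}
&&\text{if }\sum j_i=n,\ \ \frac1p=\frac{N-1}{p_0}+\frac1{p_1},\label{GN1}\\
\Big\|\prod_{i=1}^N\nabla^{j_i}W\Big\|_{L^2_x}&\lesssim_n\|W\|_{L^2_x}^{N-1}\|\nabla^nW\|_{L^2_x}
&&\text{if }\sum(j_i+1)=n+1.\label{GN2}
\end{align}

Fix a smooth radial $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\lambda\in2^{\mathbb Z}$, let $P_{\le\lambda}$ have symbol $\chi(\xi/\lambda)$, and put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ and $P_{>\lambda}=1-P_{\le\lambda}$. We abbreviate $f_\lambda=P_\lambda f$, and likewise $f_{\le\lambda}$ and $f_{>\lambda}$. Sums over frequencies are dyadic, and $L^p\ell^2$ has the norm $\|(\sum_\lambda|\cdot|^2)^{1/2}\|_p$.

An \emph{annular family} is a family of multipliers $\Pi_\lambda$ with symbols $\pi(\xi/\lambda)$, where $\pi$ is smooth and supported in $\frac12\le|\xi|\le2$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. For $1<p<\infty$, $f\in L^p$ and any sequence $g^{(\lambda)}$, the Littlewood--Paley inequalities and the Fefferman--Stein inequality \cite{FS} read
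\begin{equation}\label{LP}
\|\Pi_\lambda f\|_{L^p\ell^2}\lesssim\|f\|_p\lesssim\|f_\lambda\|_{L^p\ell^2},\qquad
\|\mathcal Mg^{(\lambda)}\|_{L^p\ell^2}\lesssim\|g^{(\lambda)}\|_{L^p\ell^2}.
\end{equation}
The next lemma is a square function form of Calder\'on's commutator estimate \cite{Cal}.

\begin{lemma}\label{commutator}
Let $\Pi_\lambda$ be an annular family, let $f$ be bounded, and let $p,p_1,p_2\in(1,\infty)$ satisfy $1/p=1/p_1+1/p_2$. Then
\[
\|\lambda[\Pi_\lambda,f]g\|_{L^p\ell^2}\lesssim\|\nabla f\|_{p_1}\|g\|_{p_2}.
\]
\end{lemma}

\begin{proof}
Split $f=f_{\le\lambda/8}+f_{>\lambda/8}$. In the commutator with the first part, the Fourier supports allow us to replace $g$ by $\tilde g_\lambda=(P_{\le4\lambda}-P_{\le\lambda/8})g$. Moreover,
\[
|f_{\le\lambda/8}(x-y)-f_{\le\lambda/8}(x)|\lesssim|y|(1+\lambda|y|)^3\mathcal M(\nabla f)(x).
\]
Since the kernel of $\Pi_\lambda$ decays rapidly at scale $1/\lambda$,
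\[
\lambda|[\Pi_\lambda,f]g|\lesssim\mathcal M(\nabla f)\,\mathcal M\tilde g_\lambda+\mathcal M(\lambda f_{>\lambda/8}\,g)+\lambda|f_{>\lambda/8}|\,\mathcal Mg.
\]
Young's inequality for sequences gives $\|\lambda f_{>\lambda/8}\|_{L^{p_1}\ell^2}\lesssim\|\lambda f_\lambda\|_{L^{p_1}\ell^2}\lesssim\|\nabla f\|_{p_1}$. We conclude by H\"older's inequality and \eqref{LP}.
\end{proof}

\subsection{Linear estimates}

The group $e^{it\Box}$ is unitary and its kernel is $O(|t|^{-1})$. It therefore obeys the Strichartz estimate \cite{KT}
\begin{equation}\label{strichartz}
\|w\|_G\lesssim\|w(t_1)\|_{L^2_x}+\|L_0w\|_{4/3},\qquad t_1\in I.
\end{equation}

Let $K$ be a Schwartz function and $K^\lambda(x)=\lambda^2K(\lambda x)$. Suppose that $\varrho\ge0$ satisfies $\varrho(x+y)\le(1+\lambda|y|)^2\varrho(x)$ on $\R^2$. The Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{bernstein}
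|K^\lambda*f|^2\lesssim|K^\lambda|*|f|^2,\qquad\int\varrho\,|K^\lambda*f|^2\,dx\lesssim\int\varrho\,|f|^2\,dx.
\end{equation}

The next lemma is a local smoothing estimate for a wave that crosses a slower weight. Put $\Omega_{\lambda,m}=\{\xi:|\xi|\le4\lambda,\ |\xi_m|\ge\lambda/8\}$.

\begin{lemma}\label{morawetz}
There is an absolute constant $\eta\in(0,1)$ such that the following holds. Let $v$ be regular, with spatial Fourier support in $\Omega_{\lambda,m}$, and put $v^\sharp=|v|+\lambda^{-1}|\nabla v|$. If $\rho$ is an $\eta\lambda$-slow weight of mass $M$, then
\[
\lambda\iint\rho(t,x_m)(v^\sharp)^2\,dx\,dt\lesssim M\Big(\|v\|_{L^\infty_tL^2_x}^2+\iint|L_0v|\,v^\sharp\,dx\,dt\Big).
\]
\end{lemma}

\begin{proof}
The index $m$ is fixed, and $\rho$ and $\Theta$ are evaluated at $(t,x_m)$. Let $f=L_0v$. Integration by parts gives the momentum identity
\begin{align*}
\frac d{dt}\int\Theta\,\Im(\bar v\pa_mv)\,dx
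={}&\pm\int\big(2\rho|\pa_mv|^2+\pa_s\rho\,\Re(\bar v\pa_mv)\big)\,dx\\
&+\int\pa_t\Theta\,\Im(\bar v\pa_mv)\,dx+\Re\int\bar f\,(2\Theta\,\pa_mv+\rho v)\,dx,
\end{align*}
with the upper sign for $m=1$ and the lower sign for $m=2$. The other second derivative in $\Box$ contributes nothing, since $\Theta$ does not depend on that variable. Integrate in time, and use $\Theta\le M$ together with \eqref{slow2} and \eqref{slow3} at frequency $\eta\lambda$. We obtain
\[
\iint\rho|\pa_mv|^2\lesssim\eta\lambda^2\iint\rho\,(v^\sharp)^2+M\lambda\Big(\|v\|_{L^\infty_tL^2_x}^2+\iint|f|\,v^\sharp\Big).
\]
Because of the Fourier support, $\lambda v$ and the components of $\nabla v$ have the form $K^\lambda*\pa_mv$. So \eqref{bernstein} gives $\lambda^2\iint\rho\,(v^\sharp)^2\lesssim\iint\rho|\pa_mv|^2$, uniformly in $\eta\le1$. For small $\eta$ the first term on the right is absorbed.
\end{proof}

\subsection{Local existence}

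Smooth local solutions come from the classical energy method; compare \cite{SSB,Soy,KN}. We include the argument so as to cover the drift in \eqref{ishimori}.

\begin{lemma}\label{local}
For $S_0\in H^\infty_Q$ there is a solution $S\in C([0,T];H^\infty_Q)$ of \eqref{ishimori}, where $T>0$ depends only on $\kappa$ and on an upper bound for $\|S_0-Q\|_{H^3}$.
\end{lemma}

\begin{proof}
For $0<\omega\le1$, consider the damped equation for an $\R^3$-valued map $S=Q+v$:
\begin{equation}\label{damped}
\pa_tS=\omega(\Delta S+|\nabla S|^2S)+\pa^l(S\times\pa_lS)+b\cdot\nabla S.
\end{equation}
Let $n\ge3$ and $N_n^2=\sum_{|\gamma|\le n}\|\pa_x^\gamma v\|_{L^2_x}^2$. Let $\mathcal C$ denote constants that depend only on $n$, on $\kappa$ and, polynomially, on $N_3$. Recall that $N_3$ controls $\|v\|_{W^{1,\infty}}$. The usual product and commutator estimates, which follow from \eqref{GN0} with $(p_0,p_1)=(\infty,2)$, give for $|\gamma|\le n$
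\[
\|b\|_{W^{1,\infty}}\le\mathcal C,\qquad
\|\nabla b\|_{H^{n-1}}+\|[\pa_x^\gamma,b]\cdot\nabla v\|_{L^2_x}\le\mathcal CN_n,\qquad
\||\nabla S|^2S\|_{H^n}\le\mathcal CN_{n+1}.
\]
For each $l$ and $|\gamma|\le n$, put $Y=\pa_l\pa_x^\gamma S$ and $X=\pa_x^\gamma(S\times\pa_lS)-S\times Y$. Since $(S\times Y)\cdot Y=0$, integration by parts gives
\begin{equation}\label{energy}
\frac d{dt}N_n^2+\omega\|\nabla v\|_{H^n}^2\le\mathcal CN_n^2+2\sum_{\gamma,l}\Big|\int X\cdot Y\,dx\Big|.
\end{equation}
Here $X$ is a sum of cross products of two derivatives of $S$, each of positive order, with total order $|\gamma|+1$. So $\|X\|_{L^2_x}\le\mathcal CN_n$ by \eqref{GN1}, and $\frac d{dt}N_n^2\le\mathcal C\omega^{-1}N_n^2$.

The same bound holds if the data and the right side of \eqref{damped} are projected onto the frequencies $|\xi|\le\Lambda$. The projected problem is an ordinary differential equation in $L^2$. Letting $\Lambda\to\infty$ and using the Arzel\`a--Ascoli theorem, we obtain a solution of \eqref{damped} with $v\in C_tH^\infty$, which can be continued while $N_3$ stays bounded. The nonlocal term passes to the limit because $\Delta\phi$ converges locally uniformly and is bounded in $L^1_x$. The function $y=|S|^2-1$ solves
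\[
\pa_ty=\omega\Delta y+2\omega|\nabla S|^2y+b\cdot\nabla y,\qquad y(0)=0,
\]
so an $L^2$ estimate gives $|S|=1$.

We can now remove the factor $\omega^{-1}$. Write
\[
X\cdot Y=(S\cdot X)(S\cdot Y)+(S\times X)\cdot(S\times Y).
\]
Differentiating $|S|^2=1$ shows that the scalar product of $S$ with any derivative of $S$ is a sum of products of two derivatives of positive order. Hence $\|S\cdot Y\|_{L^2_x}\le\mathcal CN_n$. By the same fact and the identity $S\times(X_1\times X_2)=(S\cdot X_2)X_1-(S\cdot X_1)X_2$, the vector $S\times X$ is a sum of products of three derivatives of positive order, with total order $|\gamma|+1$. Hence $\|S\times X\|_{H^1}\le\mathcal CN_n$ by \eqref{GN1}. Moving $\pa_l$ off $Y$ in the second term, we find $|\int X\cdot Y\,dx|\le\mathcal CN_n^2$.

So \eqref{energy} gives $\frac d{dt}N_n^2\le\mathcal CN_n^2$, uniformly in $\omega$. The case $n=3$ determines $T$, and Gronwall's inequality bounds every $N_n$ on $[0,T]$. The same compactness argument, with $\omega\to0$, finishes the proof.
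\end{proof}

\section{Estimates for the Coulomb connection}\label{sec3}

This section proves Proposition \ref{connection}, and we assume its hypotheses throughout. Write $B=B^\zeta$ and $V=V^\zeta$. By \eqref{Abound} and \eqref{quadratic},
\begin{equation}\label{known}
\|\nabla\zeta\|_G+\|B\|_G\lesssim\varepsilon_1,\qquad\|\nabla A\|_2+\|\nabla B\|_2+\|V\|_2\lesssim\varepsilon_1^2.
\end{equation}
We treat the direction $m=1$; the other direction is handled in the same way. Fix a dyadic $\lambda$, let $h_\mu(s)=\mu(1+\mu|s|)^{-3/2}$, and define
\begin{equation}\label{weight}
\rho_\mu(t,s)=\mu^2\int_{\R^2}h_\mu(s-y_1)\,|\zeta_\mu(t,y)|^2\,dy,\qquad\rho=\sum_{\mu\le\lambda}\rho_\mu.
\end{equation}
Since $\int h_\mu=4$, at each time we have
\begin{equation}\label{mass}
\int\rho\,ds=4\sum_{\mu\le\lambda}\mu^2\|\zeta_\mu\|_{L^2_x}^2\lesssim\varepsilon_1^2.
\end{equation}
We show first that $\rho$ dominates $A$, and then that it is slow.

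\begin{lemma}\label{domination}
We have $|A(t,x)|\lesssim\rho(t,x_1)+r(t,x)$, where $\|r\|_2\lesssim\varepsilon_1^2/\lambda$.
\end{lemma}

\begin{proof}
Since $A=i\zeta^*\nabla\zeta$ and $A=\nabla^\perp\Delta^{-1}\curl A$, we have $A=i\mathcal A(\zeta,\zeta)$, where
\[
\mathcal A(f,g)=\nabla^\perp\Delta^{-1}(\pa_1f^*\pa_2g-\pa_2f^*\pa_1g)=\PP(f^*\nabla g)=-\PP((\nabla f^*)g).
\]
The last two expressions let us choose the factor on which the derivative falls. Set
\[
r=|\mathcal A(\zeta_{>\lambda},\zeta)+\mathcal A(\zeta_{\le\lambda},\zeta_{>\lambda})|.
\]
Then $\|r\|_2\lesssim\|\zeta_{>\lambda}\|_4\|\nabla\zeta\|_4\lesssim\varepsilon_1^2/\lambda$. The rest of $\mathcal A(\zeta,\zeta)$ is $\sum_{\mu,\nu\le\lambda}\mathcal A(\zeta_\mu,\zeta_\nu)$. This sum converges in $L^4_x$ by \eqref{HLS}, since $\sum_{\mu\le\lambda}\nabla\zeta_\mu=\nabla\zeta_{\le\lambda}$ in $L^2_x\cap L^4_x$.

Let $\nu\le\mu$, and put the derivative on $\zeta_\nu$. The resulting product is unchanged by $P_{\le4\mu}$. The kernel of $\PP P_{\le4\mu}$ is bounded by a constant times
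\[
\sum_{\mu'\le4\mu}(\mu')^2(1+\mu'|x|)^{-3}\lesssim\mu^2(1+\mu|x|)^{-2}.
\]
By the Cauchy--Schwarz inequality,
\[
|\mathcal A(\zeta_\mu,\zeta_\nu)(x)|^2+|\mathcal A(\zeta_\nu,\zeta_\mu)(x)|^2
\lesssim\int\frac{\mu^2|\zeta_\mu(y)|^2\,dy}{(1+\mu|x-y|)^{3/2}}\ \int\frac{\mu^2|\nabla\zeta_\nu(y)|^2\,dy}{(1+\mu|x-y|)^{5/2}}.
\]
The first integral is at most $\mu^{-1}\rho_\mu(x_1)$. For the second, the pointwise bound in \eqref{bernstein} gives $|\nabla\zeta_\nu(y)|^2\lesssim\nu\rho_\nu(y_1)$. After integration in $y_2$, the second integral is therefore bounded by a constant times
\[
\nu\,(h_\mu*\rho_\nu)(x_1)\lesssim\nu\rho_\nu(x_1).
\]
Here we used $h_\mu*h_\nu\lesssim h_\nu$. This is clear for $|s|\le1/\nu$. For $|s|>1/\nu$, one of the two arguments in the convolution has size at least $|s|/2$, and $h_\mu(s/2)+h_\nu(s/2)\lesssim h_\nu(s)$. Summing, we get
\[
\sum_{\mu,\nu\le\lambda}|\mathcal A(\zeta_\mu,\zeta_\nu)|\lesssim\sum_{\nu\le\mu\le\lambda}(\nu/\mu)^{1/2}(\rho_\mu\rho_\nu)^{1/2}\lesssim\rho.\qedhere
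\]
\end{proof}

\begin{lemma}\label{transport}
The function $\rho$ is a $C\lambda$-slow weight of mass $C\varepsilon_1^2$.
\end{lemma}

\begin{proof}
Each $h_\mu$ with $\mu\le\lambda$ satisfies \eqref{slow1}, and hence so does $\rho$. Let $H_\mu(s)=\int_{-\infty}^sh_\mu$, so that $0\le H_\mu\le4$. Then $\Theta=\sum_{\mu\le\lambda}\Theta_\mu$, where
\[
\Theta_\mu(t,s)=\mu^2\int H_\mu(s-y_1)|\zeta_\mu|^2\,dy.
\]
By \eqref{mass}, $\Theta\lesssim\varepsilon_1^2$. The crude bounds $\rho_\mu\lesssim\mu$ and $|\pa_t\Theta_\mu|\lesssim\mu\|\pa_t\zeta\|_{L^\infty_tL^2_x}$ show that $\Theta$ is Lipschitz and may be differentiated term by term. It remains to prove \eqref{slow2}. All sums and $\ell^2$ norms below are over $\mu\le\lambda$.

Apply $P_\mu$ to the equation $L_B\zeta=V\zeta$. This gives
\[
L_{B_{\le\lambda}}\zeta_\mu=V_\mu\zeta+\mathcal E_\mu,\qquad
\mathcal E_\mu=[P_\mu,\zeta]V-i[P_\mu,B]\cdot\nabla\zeta-iB_{>\lambda}\cdot\nabla\zeta_\mu.
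\]
As $B$ is real, the corresponding mass identity is $\pa_t|\zeta_\mu|^2+\dv J_\mu=g_\mu$, with
\begin{align*}
(J_\mu)_l&=2\Im(\zeta_\mu^*\pa^l\zeta_\mu)+(B_{\le\lambda})_l|\zeta_\mu|^2,\\
g_\mu&=2\Im(V_\mu\,\zeta_\mu^*\zeta)+2\Im(\zeta_\mu^*\mathcal E_\mu)+(\dv B_{\le\lambda})|\zeta_\mu|^2.
\end{align*}
Bernstein's inequality and \eqref{known} give $\|B_{\le\lambda}\|_\infty\lesssim\lambda$, so $|J_\mu|\lesssim\lambda|\zeta_\mu|^2+\mu^{-1}|\nabla\zeta_\mu|^2$. Integrating by parts, and using \eqref{bernstein} with the weight $h_\mu(s-y_1)$, we obtain
\[
|\pa_t\Theta_\mu|\le\mu^2\int h_\mu(s-y_1)|J_\mu|\,dy+4\mu^2\|g_\mu\|_{L^1_x}
\lesssim\lambda\rho_\mu+\mu^2\|g_\mu\|_{L^1_x}.
\]
It is therefore enough to show that
\begin{equation}\label{source}
\sum_\mu\mu^2\|g_\mu\|_1\lesssim\varepsilon_1^4.
\end{equation}

By Lemma \ref{commutator}, \eqref{LP} and \eqref{known},
\[
\|\mu\mathcal E_\mu\|_{L^{4/3}\ell^2}\lesssim\big(\|V\|_2+\|\nabla B\|_2+\lambda\|B_{>\lambda}\|_2\big)\|\nabla\zeta\|_4\lesssim\varepsilon_1^3.
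\]
The first term of $g_\mu$ needs a cancellation, which the gauge condition supplies. The operators $\Pi_{\mu,l}=\mu P_\mu\Delta^{-1}\pa_l$ form annular families, and
\[
\Pi_{\mu,l}\pa_l\zeta=\mu\zeta_\mu,\qquad\Pi_{\mu,l}(\zeta^*\pa_l\zeta)=-i\mu P_\mu\Delta^{-1}\dv A=0.
\]
Thus $\mu^2\zeta^*\zeta_\mu=-\mu[\Pi_{\mu,l},\zeta^*]\pa_l\zeta$, and Lemma \ref{commutator} gives
\[
\|\mu^2\zeta^*\zeta_\mu\|_{L^2\ell^2}\lesssim\|\nabla\zeta\|_4^2\lesssim\varepsilon_1^2.
\]
By H\"older's inequality, the left side of \eqref{source} is at most a constant times
\[
\|V_\mu\|_{L^2\ell^2}\|\mu^2\zeta^*\zeta_\mu\|_{L^2\ell^2}
+\|\mu\zeta_\mu\|_{L^4\ell^2}\|\mu\mathcal E_\mu\|_{L^{4/3}\ell^2}
+\|\nabla B\|_2\|\mu\zeta_\mu\|_{L^4\ell^2}^2.
\]
Since $\|V_\mu\|_{L^2\ell^2}\lesssim\varepsilon_1^2$ and $\|\mu\zeta_\mu\|_{L^4\ell^2}\lesssim\varepsilon_1$, each term is $O(\varepsilon_1^4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connection}]
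The field $A$ is bounded, and \eqref{known} controls $\|\nabla A\|_2$. Given $\Lambda>0$, take the largest dyadic $\lambda$ with $C\lambda\le\Lambda$, where $C$ is the constant of Lemma \ref{transport}. A constant multiple of the weight \eqref{weight} is then $\Lambda$-slow with mass $O(\varepsilon_1^2)$. By Lemma \ref{domination}, it bounds $|A|$ up to an error whose $L^2$ norm is $O(\varepsilon_1^2/\Lambda)$.
\end{proof}

\section{Estimates for the magnetic equation}\label{sec4}

We prove Proposition \ref{magnetic} for one frequency and one direction, and then sum. Throughout, $B$ is $\delta$-admissible and $\delta$ is a small absolute constant.

\begin{lemma}\label{single}
If $v$ is regular and has spatial Fourier support in $\{|\xi|\le2\lambda,\ |\xi_m|\ge\lambda/4\}$, then
\[
\|v\|_G\lesssim\|v(0)\|_{L^2_x}+\|L_Bv\|_{4/3}.
\]
\end{lemma}

\begin{proof}
Let $f=L_Bv$. Take $\rho$ and $r$ from Definition \ref{admissible}, for the direction $m$ and the frequency $\eta\lambda$. Then
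\begin{equation}\label{pointwise}
|L_0v|\le\lambda\rho\,v^\sharp+\lambda r\,v^\sharp+|f|,\qquad\|\lambda r\,v^\sharp\|_{4/3}\lesssim\delta\|v\|_4.
\end{equation}
Write $\mathcal N(v)^2=\lambda\iint\rho\,(v^\sharp)^2$, which is finite because $\rho$ is bounded. Lemma \ref{morawetz} and \eqref{pointwise} give
\[
\mathcal N(v)^2\lesssim\delta\big(\mathcal N(v)^2+\|v\|_G^2+\|f\|_{4/3}\|v\|_4\big).
\]
For small $\delta$ it follows that $\mathcal N(v)\lesssim\delta^{1/2}(\|v\|_G+\|f\|_{4/3})$.

We now argue by duality. Let $t_1\in I$, $w_1\in L^2(\R^2)$ and $g\in C_c^\infty(I\times\R^2)$, with $\|w_1\|_{L^2_x}+\|g\|_{4/3}\le1$. Let $\widetilde P$ be a smooth real Fourier cutoff at scale $\lambda$, supported in $\Omega_{\lambda,m}$ and equal to one on the set in the statement. Solve
\[
L_0w=\widetilde Pg,\qquad w(t_1)=\widetilde Pw_1.
\]
Then $\|w\|_G\lesssim1$ by \eqref{strichartz}, and $\mathcal N(w)\lesssim\delta^{1/2}$ by Lemma \ref{morawetz}. With the inner product of $L^2_x$,
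\[
i\langle v(t_1),w_1\rangle+\int_0^{t_1}\langle v,g\rangle\,dt=i\langle v(0),w(0)\rangle+\int_0^{t_1}\langle L_0v,w\rangle\,dt.
\]
By \eqref{pointwise}, the last integral is bounded by a constant times
\[
\mathcal N(v)\mathcal N(w)+\delta\|v\|_4+\|f\|_{4/3}\lesssim\delta\|v\|_G+\|f\|_{4/3}.
\]
Taking the supremum over $t_1$, $w_1$ and $g$ gives $\|v\|_G\lesssim\|v(0)\|_{L^2_x}+\|f\|_{4/3}+\delta\|v\|_G$. We absorb the last term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{magnetic}]
A smooth angular partition of unity gives $P_\lambda=P_{\lambda,1}+P_{\lambda,2}$, where $P_{\lambda,m}$ is an annular family supported in $|\xi_m|\ge|\xi|/2$. We have
\[
L_BP_{\lambda,m}u=P_{\lambda,m}\big(L_Bu+iu\dv B\big)-i[P_{\lambda,m}\pa_l,B_l]u.
\]
The operators $\lambda^{-1}P_{\lambda,m}\pa_l$ also form annular families. Minkowski's inequality, \eqref{LP} and Lemma \ref{commutator} therefore give
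\[
\Big(\sum_\lambda\|L_BP_{\lambda,m}u\|_{4/3}^2\Big)^{1/2}\le\|L_BP_{\lambda,m}u\|_{L^{4/3}\ell^2}\lesssim\|L_Bu\|_{4/3}+\|\nabla B\|_2\|u\|_4.
\]
Apply Lemma \ref{single} to each $P_{\lambda,m}u$. Using \eqref{LP} and Minkowski's inequality once more,
\[
\|u\|_G\lesssim\Big(\sum_{\lambda,m}\|P_{\lambda,m}u\|_G^2\Big)^{1/2}\lesssim\|u(0)\|_{L^2_x}+\|L_Bu\|_{4/3}+\delta\|u\|_4.
\]
For small $\delta$ the last term is absorbed, and the proposition follows.
\end{proof}

\end{document}
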